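\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{{\rm d}}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\PT}{\mathscr P(\Theta)}
\newcommand{\ts}{\theta^\ast}
\newcommand{\ds}{\delta_{\theta^\ast}}
\newcommand{\hq}{\widehat q}
\newcommand{\LR}{{\rm LR}_n}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Convergence Proof for the Mean-Field Wasserstein\\
Gradient Flow in Latent Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
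\maketitle

\begin{abstract}
Mean-field variational inference for a Bayesian latent variable model can be
carried out without conjugacy, by alternating an exact update of the latent
variables with a Wasserstein proximal step on the parameter. Yao and Yang
proved that this algorithm converges exponentially fast from a good
initialization, provided that the curvature $\lambda$ of the complete data
potential exceeds twice the norm $\gamma$ of the missing data Fisher
information. In this work, we give a short and self-contained proof of their
theorem. We write each iteration as a proximal step on the fixed variational
objective. The cross term that dominates the original analysis then never
appears, and it remains to bound one Kullback--Leibler divergence between two
distributions on a finite set. We recover the original initialization radius,
contraction factor and probability bound. The same argument weakens the
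condition $\lambda>2\gamma$ to $\lambda>\gamma$, and lowers the failure
probability from order $1/\log n$ to order $\log n/n$.
\end{abstract}

\tableofcontents

\section{Introduction}
Posterior distributions in latent variable models are seldom available in
closed form. Variational inference~\cite{BKM} replaces the posterior by its
best approximation, in Kullback--Leibler (KL) divergence, within a tractable
family. In the mean-field (MF) family considered here, the model parameter is
independent of the latent variables. The usual algorithm, coordinate ascent
variational inference (CAVI), optimizes the two factors in turn, and its
parameter update is practical mainly for conjugate models.

Yao and Yang~\cite{YY} replace that update by one step of the
Jordan--Kinderlehrer--Otto (JKO) scheme~\cite{JKO}, and call the result
mean-field Wasserstein gradient flow (MF-WGF). Their main theorem
\cite[Theorem~4.4]{YY} states that, with high probability, MF-WGF converges
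exponentially fast to the MF approximation from any initialization in a
Wasserstein ball of constant radius around the true parameter. The energy
minimized in a JKO step changes from one iteration to the next, and their proof
pays for this with a cross term involving the current iterate, the next iterate
and the target. That term is expanded in three stages by subdifferential
calculus, with the help of a long series of technical lemmas.

In this paper, we show that no such expansion is needed. The changing energy
is the sum of a fixed objective and a nonnegative divergence. At the next
iterate both summands have a favorable sign, so both can be dropped.

\subsection{Related work}
The closest work is~\cite{YY}, to which the algorithm, the assumptions and the
theorem are due. (We use the numbering of its arXiv version.) That paper
already describes MF-WGF as a majorize-minimization method, although its
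convergence proof does not proceed through the majorization. We keep its
induction on a Wasserstein ball, and its covering argument for the sample
Hessian, which comes from~\cite{MBM}. We know of no other proof of the theorem.

Several recent papers study CAVI itself. Bhattacharya, Pati and
Yang~\cite{BPY} obtain contraction from a bound on a generalized correlation
between the blocks. Caprio, Corenflos and Power~\cite{CCP} give a very short
proof of Wasserstein contraction from a transportation-information inequality
and a Lipschitz property of the update maps. Both treat exact coordinate
minimization, with no proximal term, and their hypotheses are verified model
by model. Log-concave targets are treated in~\cite{AL}, and Wasserstein
proximal coordinate methods for geodesically convex objectives in~\cite{YCY}.

Our main device is borrowed from the literature on the EM
algorithm~\cite{DLR}. Neal and Hinton~\cite{NH} view EM as alternating
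minimization of a free energy, and Chr\'etien and Hero~\cite{CH} view it as a
proximal point method with a KL penalty. Proving convergence of such methods by
a three-point inequality goes back to Csisz\'ar and Tusn\'ady~\cite{CT} and
Chen and Teboulle~\cite{ChT}. Linear rates from these viewpoints appear
in~\cite{KKS,LA,CJ}, and~\cite{KKS} relates them to the missing information.
The three-point inequality for a JKO step is classical
\cite[Theorem~4.1.2]{AGS}. Our consistency proof for the MF approximation
follows the change of measure method of Zhang and Gao~\cite{ZG} and Pati,
Bhattacharya and Yang~\cite{PBY}. What we add is the combination of these ideas
for MF-WGF, together with the estimates that make it quantitative.

\subsection{Contribution summary}
Methodologically, we show that one iteration $\mu\mapsto\mu^+$ satisfies
\[
(1+\tau\Lambda)\,W_2^2(\mu^+,\hq)\le W_2^2(\mu,\hq)+2\tau D(\mu,\hq).
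\]
Here $\hq$ is the MF approximation, $\tau$ is the step size, $\Lambda\approx
n\lambda$ is the curvature of the current potential, and $D$ is the KL
divergence between the latent variable distributions induced by its two
arguments. The next iterate does not occur on the right. A single Taylor
expansion of the log-sum-exp function bounds $2D(\mu,\hq)$ by approximately
$n\gamma\,W_2^2(\mu,\hq)$, and contraction follows whenever $\lambda>\gamma$.

Theoretically, we obtain Theorem~\ref{thm:main}, which contains
\cite[Theorem~4.4]{YY} (Corollary~\ref{cor:YY}). The proof uses no Wasserstein
subdifferentials, no fixed point equation for $\hq$, no sub-Gaussian tail bound
for $\hq$, and no law of large numbers that is uniform over measures. No result
of~\cite{YY} is used. Apart from basic facts about $W_2$ and the KL divergence,
we cite only the convexity of the entropy, Bernstein's inequality and standard
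covering bounds.

\subsection{Organization}
Section~\ref{sec:prelim} recalls the JKO step and sets up the model.
Section~\ref{sec:alg} puts MF-WGF in proximal form. Section~\ref{sec:theory}
states the assumptions and the main results, and Section~\ref{sec:disc}
discusses their scope. Complete proofs are in the appendices.

\subsection{Notation}
We write $\PT$ for the probability measures on $\Theta\subset\R^d$, and identify
a measure with its Lebesgue density when it has one. The $2$-Wasserstein
distance is $W_2(\mu,\nu)=\min(\E\|\theta-\theta'\|^2)^{1/2}$, the minimum being
over couplings $\theta\sim\mu$, $\theta'\sim\nu$. In particular,
$W_2^2(\mu,\ds)=\int\|\theta-\ts\|^2\dd\mu$. The entropy is
$\mathcal E(\nu)=\int\nu\log\nu$, and is $+\infty$ if $\nu$ has no density.
Derivatives of model quantities are taken in $\theta$. A random variable $Y$ is
sub-exponential with parameter $\sigma$ if $\E e^{|Y|/\sigma}\le2$. This implies
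$\E|Y|^k\le k!\,\sigma^k$ for all integers $k\ge1$.

\section{Preliminary Results and Problem Formulation}\label{sec:prelim}
Throughout, the parameter space $\Theta$ is a convex Borel set with nonempty
interior, contained in the ball of radius $R$ around the origin.

\subsection{One-step minimization movement}
We quote one result from optimal transport, the convexity of the entropy along
generalized geodesics.

\begin{lemma}[{\cite[Proposition~9.3.9]{AGS}, after~\cite{McC}}]\label{lem:ent}
Let $\mu,\nu_0,\nu_1$ be probability measures on $\R^d$ with finite second
moments and finite entropy. There are random vectors $\theta\sim\mu$,
$\theta_0\sim\nu_0$, $\theta_1\sim\nu_1$ such that $(\theta,\theta_0)$ and
$(\theta,\theta_1)$ are optimal couplings, and the law $\nu_t$ of
$(1-t)\theta_0+t\theta_1$ satisfies
$\mathcal E(\nu_t)\le(1-t)\mathcal E(\nu_0)+t\mathcal E(\nu_1)$ for $t\in[0,1]$.
\end{lemma}

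It follows that the JKO objective grows quadratically away from its minimizer.
We include the short proof of this classical fact in Appendix~\ref{app:step}.

\begin{lemma}[three-point inequality]\label{lem:three}
Let $V:\Theta\to\R$ be $\Lambda$-strongly convex with $\Lambda\ge0$, and let
$\tau>0$ and $\mu\in\PT$. If $\mu^+$ minimizes
$\mathcal J(\nu)=\int V\dd\nu+\mathcal E(\nu)+\frac1{2\tau}W_2^2(\nu,\mu)$ over
$\PT$, then
\[
\frac{1+\tau\Lambda}{2\tau}\,W_2^2(\mu^+,\nu)\le\mathcal J(\nu)-\mathcal J(\mu^+)
\qquad\text{for all }\nu\in\PT.
\]
\end{lemma}

\subsection{Mean-field variational inference}
Given $\theta$, the pairs $(X_i,Z_i)$, $i\le n$, are i.i.d.\ with density
$p(x,z\,|\,\theta)=p(x\,|\,\theta)\,p(z\,|\,x,\theta)$. The labels
$Z_i\in\{1,\dots,K\}$ are unobserved. The prior $\pi_\theta$ has a twice
differentiable log-density, and we put
\[
L_\pi=\sup_{\theta\in\Theta}\lambda_{\max}\big(\nabla^2\log\pi_\theta(\theta)\big),
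\]
which is assumed finite. The data are generated under a true value
$\ts\in\Theta$. We write $\PP$ and $\E$ for probability and expectation under
$\ts$, and $\LR(\theta)=\prod_i p(X_i\,|\,\theta)/p(X_i\,|\,\ts)$ for the
likelihood ratio.

The MF approximation minimizes $\KL(q\otimes q_{Z^n}\,\|\,\pi_n)$, where $\pi_n$
is the joint posterior of $(\theta,Z^n)$. The labels are independent given
$\theta$ and the data, so it suffices to consider
$q_{Z^n}=\bigotimes_iq_{Z_i}$. Up to a constant depending only on the data, the
objective is then
\begin{equation}\label{eq:free}
\mathcal F(q,q_{Z^n})=\KL(q\,\|\,\pi_\theta)-\int\log\LR\,\dd q
+\sum_{i=1}^n\int\KL\big(q_{Z_i}\,\|\,p(\cdot\,|\,X_i,\theta)\big)\,q(\dd\theta).
\end{equation}
Let $F(q)=\min_{q_{Z^n}}\mathcal F(q,q_{Z^n})$ be the profile objective. The
target of the algorithm is a minimizer $\hq$ of $F$ over $\PT$.

\section{Mean-Field Wasserstein Gradient Flow as a Proximal Method}\label{sec:alg}
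Let $\psi(a)=\log\sum_ze^{a_z}$ for $a\in\R^K$, so that $\nabla\psi(a)$ is the
probability vector proportional to $(e^{a_z})_z$. For $\mu\in\PT$, define
\begin{gather*}
a_z(\mu,x)=\int\log p(z\,|\,x,\theta)\,\mu(\dd\theta),\qquad
\Phi(\mu,x)=\nabla\psi\big(a(\mu,x)\big),\\
u(x,\theta;\mu)=-\sum_{z=1}^K\Phi(\mu,x)(z)\log p(x,z\,|\,\theta),\qquad
U_n(\theta;\mu)=\frac1n\sum_{i=1}^nu(X_i,\theta;\mu).
\end{gather*}
Note that $\Phi(\ds,x)=p(\cdot\,|\,x,\ts)$. With the energy
$V_n(q\,|\,\mu)=n\int U_n(\theta;\mu)\,q(\dd\theta)+\KL(q\,\|\,\pi_\theta)$, the
MF-WGF algorithm of~\cite{YY} is $q^{(k+1)}=(q^{(k)})^+$, where
\begin{equation}\label{eq:alg}
\mu^+\in\argmin_{q\in\PT}\Big\{V_n(q\,|\,\mu)+\frac1{2\tau}W_2^2(q,\mu)\Big\}.
\end{equation}
Under Assumption~\ref{as:reg} below, the log-likelihoods are almost surely
bounded on $\Theta$. The sublevel sets of $\KL(\cdot\,\|\,\pi_\theta)$ are weakly
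compact in $L^1(\pi_\theta)$, so $\hq$ and $\mu^+$ exist.

Since $\log\Phi(q,x)(z)=a_z(q,x)-\psi(a(q,x))$, the $i$-th summand
in~\eqref{eq:free} equals $\KL(q_{Z_i}\,\|\,\Phi(q,X_i))-\psi(a(q,X_i))$. Hence
\[
\mathcal F(q,q_{Z^n})=F(q)+\sum_{i=1}^n\KL\big(q_{Z_i}\,\|\,\Phi(q,X_i)\big).
\]
For $q_{Z_i}=\Phi(\mu,X_i)$, expanding~\eqref{eq:free} shows that the left side
is $V_n(q\,|\,\mu)$ plus a term free of $q$. Therefore
\begin{equation}\label{eq:prox}
V_n(q\,|\,\mu)=F(q)+D(\mu,q)+{\rm const}(\mu),\qquad
D(\mu,q):=\sum_{i=1}^n\KL\big(\Phi(\mu,X_i)\,\|\,\Phi(q,X_i)\big).
\end{equation}
So MF-WGF is a proximal point method for the fixed functional $F$, with penalty
$D+W_2^2/(2\tau)$. This is the analogue for MF-WGF of the identity
in~\cite{CH}. Combined with Lemma~\ref{lem:three}, it gives our key inequality.

\begin{proposition}[one step of MF-WGF]\label{prop:step}
If $nU_n(\cdot\,;\mu)-\log\pi_\theta$ is $\Lambda$-strongly convex on $\Theta$
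with $\Lambda\ge0$, then
\[
(1+\tau\Lambda)\,W_2^2(\mu^+,\hq)\le W_2^2(\mu,\hq)+2\tau D(\mu,\hq).
\]
\end{proposition}

\section{Theoretical Results}\label{sec:theory}
We first locate $\hq$ near $\ts$, and then analyze the algorithm. Each
assumption below is taken from~\cite{YY} or is a weakening of one made there.

\subsection{Analysis of mean-field approximation}
Let $\varepsilon_n=M\sqrt{\log n/n}$ for a constant $M>1$.

\begin{assumption}[test condition]\label{as:test}
There are $c_1,c_2>0$ such that each $\varepsilon>c_1\sqrt{\log n/n}$ admits a
test $\phi=\phi(X^n)\in[0,1]$ with $\E\phi\le e^{-c_2n\varepsilon^2}$, and with
$\E_\theta[1-\phi]\le e^{-c_2n\varepsilon^2}$ whenever
$\|\theta-\ts\|>\varepsilon$.
\end{assumption}

\begin{assumption}[prior thickness]\label{as:prior}
There are constants $c_3,c_4>0$, a probability measure $\widetilde Q$, and a set
$\widetilde\Theta\subset\Theta$ with
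$\widetilde Q(\widetilde\Theta)\ge e^{-c_3n\varepsilon_n^2}$, such that on
$\widetilde\Theta$
\[
\log\frac{\dd\widetilde Q}{\dd\pi_\theta}\le c_4n\varepsilon_n^2
\qquad\text{and}\qquad
\KL\big(p(\cdot\,|\,\ts)\,\|\,p(\cdot\,|\,\theta)\big)\le c_4\varepsilon_n^2 .
\]
\end{assumption}

\begin{assumption}[local bound of KL divergence]\label{as:kl}
For $\theta\in\widetilde\Theta$,
$\KL(p(\cdot\,|\,x,\ts)\,\|\,p(\cdot\,|\,x,\theta))\le G(x)\varepsilon_n^2$,
where $G(X)$ is sub-exponential with parameter $\sigma_4$.
\end{assumption}

\noindent The analysis of the algorithm needs only the second moment of $\hq$
around $\ts$, which can be bounded directly.

\begin{proposition}[consistency of the MF approximation]\label{prop:cons}
Suppose Assumptions~\ref{as:test}--\ref{as:kl} hold, and let
$\rho>2c_1\sqrt{\log n/n}$. With probability at least
\[
1-\frac{8(c_3+2c_4+\sigma_4)M^2\log n+28}{c_2n\rho^2},
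\]
every minimizer $\hq$ of $F$ satisfies $W_2(\hq,\ds)\le\rho$.
\end{proposition}

\subsection{Analysis of MF-WGF algorithm}
Write $s_z(x)=\nabla\log p(z\,|\,x,\ts)$. The missing data Fisher information
$I_S$ and its norm $\gamma$ are given by
\[
I(x)=\sum_{z=1}^Kp(z\,|\,x,\ts)\,s_z(x)s_z(x)^T,\qquad
I_S=\E I(X),\qquad\gamma=\op{I_S}.
\]

\begin{assumption}[strong convexity of population-level potential]\label{as:cvx}
There is $\lambda>0$ with $\E\nabla^2u(X,\theta;\ds)\succeq\lambda I_d$ for all
$\theta\in\Theta$.
\end{assumption}

\noindent In~\cite{YY}, the function $U(\cdot\,;\mu)=\E u(X,\cdot\,;\mu)$ is
assumed $\lambda$-strongly convex for every absolutely continuous $\mu$ within
some distance $r>0$ of $\ds$. This implies Assumption~\ref{as:cvx}; see
Appendix~\ref{app:cor}.

\begin{assumption}[regularity of log-likelihood function]\label{as:reg}
The functions $\log p(z\,|\,x,\theta)$ and $\log p(x\,|\,\theta)$ are twice
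differentiable in $\theta$, and the following hold.
\begin{enumerate}
\item The variables $\sum_z\|s_z(X)\|^2$ and
$\ell(X):=\sup_{\theta,z}\op{\nabla^2\log p(z\,|\,X,\theta)}$ are
sub-exponential with parameters $\sigma_3$ and $\sigma_2$, respectively.
\item The map $\theta\mapsto\nabla^2\log p(x,z\,|\,\theta)$ is
$J_z(x)$-Lipschitz in operator norm, and $J=\sum_zJ_z$ satisfies
$\E J(X)\le J_\ast$ for some $J_\ast\in(0,\infty)$.
\item For all $\theta\in\Theta$ and unit vectors $v$, the variable
$v^T\nabla^2u(X,\theta;\ds)v$ is sub-exponential with parameter $\sigma_1$.
\end{enumerate}
\end{assumption}

\noindent One envelope function controls all remainder terms:
\[
H(x)=\max\big\{1,\ \ell(x),\ \max_z\|s_z(x)\|\big\},\qquad h=1+\E H(X)^3 .
\]
By part~1, $\E H(X)^6\le1+720\sigma_2^6+6\sigma_3^3$.

\begin{theorem}[MF-WGF with latent variables]\label{thm:main}
Suppose Assumptions~\ref{as:test}--\ref{as:reg} hold with $\lambda>\gamma$. Fix
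$0<\eta<(\lambda-\gamma)/2$, and define
\begin{gather*}
R_0=\min\Big\{\frac{\eta}{24h},\ \sqrt{\frac{\eta}{48h}}\Big\},\\
N=C_0\bigg[\frac{c_1^2}{R_0^2}+\frac{1+(c_3+c_4+\sigma_4)M^2}{c_2R_0^2}
+\Big(1+\frac1{\eta^2}\Big)\E H(X)^6
+d\Big(1+\frac{\sigma_1^2}{\eta^2}\Big)\log\Big(e+\frac{RJ_\ast}{\eta}\Big)\bigg],
\end{gather*}
where $C_0$ is a universal constant. Let $n\ge3$ satisfy
$n(\lambda-\gamma-2\eta)>L_\pi$. Then, with probability at least $1-N\log n/n$,
the following holds simultaneously for all $\tau>0$ and all $q^{(0)}\in\PT$ with
$W_2(q^{(0)},\ds)\le R_0$:
\begin{equation}\label{eq:rate}
W_2^2(q^{(k)},\hq)\le
\bigg(\frac{1+n\tau(\gamma+\eta)}{1+n\tau(\lambda-\eta)-\tau L_\pi}\bigg)^{k}
\,W_2^2(q^{(0)},\hq),\qquad k\ge0 .
\end{equation}
\end{theorem}

The condition on $n$ says that the factor in~\eqref{eq:rate} is less than one.
For large $n\tau$ and small $\eta$, the factor is close to $\gamma/\lambda$.
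A particular choice of $\eta$ gives the theorem of Yao and Yang.

\begin{corollary}[{\cite[Theorem~4.4]{YY}}]\label{cor:YY}
Suppose Assumptions~\ref{as:test}--\ref{as:kl} and~\ref{as:reg} hold, and that
$U(\cdot\,;\mu)$ is $\lambda$-strongly convex for all absolutely continuous
$\mu\in\PT$ with $W_2(\mu,\ds)\le r$. Assume $\kappa=\lambda/\gamma>2$, and let
\[
R_W=\min\bigg\{\sqrt{\frac{\lambda(\kappa-2)}{32A(\kappa+3)}},\
\frac{\lambda(\kappa-2)}{16C(\kappa+3)},\
\frac{\lambda(\kappa-2)}{8B(\kappa+3)},\ \frac r3\bigg\},
\]
where $A,B,C$ are the constants of~\cite[Appendix~C.4]{YY}. Take $N$ from
Theorem~\ref{thm:main} with $\eta=(\lambda-2\gamma)/6$, and let
$n>\max\{5N^2,\,2L_\pi/(\lambda-2\gamma)\}$. Then, with probability at least
$1-1/\log n$, every initialization with $W_2(q^{(0)},\ds)\le R_W$ satisfies, for
all $k\ge0$,
\[
W_2^2(q^{(k)},\hq)\le\Bigg(1-
\frac{(\kappa-2)(3\kappa+2)-\frac{2(3\kappa+2)}{n\gamma}L_\pi}
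{(4\kappa^2+\kappa-2)-\frac{2(3\kappa+2)}{n\gamma}L_\pi
+\frac{2(3\kappa+2)}{n\tau\gamma}}\Bigg)^{k}W_2^2(q^{(0)},\hq).
\]
\end{corollary}

The probability stated in~\cite{YY} is $1-2/\log n$ minus further positive
terms, so the bound above implies it. The theorem there is asserted for all
sufficiently large $n$, with a threshold supplied by its proof. Our threshold is
also explicit, but it is a different expression, and we do not compare the two
term by term.

\section{Discussion}\label{sec:disc}
We have derived the convergence of MF-WGF from the three-point inequality and a
second-order bound on a KL divergence over $K$ labels. The event in
Theorem~\ref{thm:main} does not depend on $\tau$ or $q^{(0)}$, so both may be
chosen using the data, and the step size may vary between iterations. On this
event $\hq$ is unique, since the iterates converge to every minimizer of $F$.

Like~\cite{YY}, we assume convexity of the population potential on all of
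$\Theta$, and the convergence is local in the initialization. We do not claim
that the contraction factor is sharp. The other results of~\cite{YY}, on tail
bounds for $\hq$ and on models without latent variables, are neither used nor
reproved here.

\appendix
\numberwithin{equation}{section}
\bigskip
\begin{center}{\bf\Large Supplementary Materials: Appendix}\end{center}

\section{Proofs related to the minimization movement}\label{app:step}

\subsection{Proof of Lemma~\ref{lem:three}}
We may assume $\mathcal J(\nu)<\infty$. Since $\Theta$ is bounded, $V$ and
$\mathcal E$ are bounded below, so $\mu^+$ and $\nu$ have finite entropy. Apply
Lemma~\ref{lem:ent} with $\nu_0=\mu^+$ and $\nu_1=\nu$. (If $\mu$ has infinite
entropy, apply it to mollifications of $\mu$ and take a weak limit of the joint
laws along a subsequence. All supports lie in a fixed ball, so the couplings
remain optimal, and the entropy inequality survives by lower semicontinuity.)

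The map $y\mapsto V(y)+\|y-\theta\|^2/(2\tau)$ is
$(\Lambda+1/\tau)$-strongly convex, and $(\theta,(1-t)\theta_0+t\theta_1)$ is a
coupling of $\mu$ and $\nu_t\in\PT$. Hence
\[
\mathcal J(\mu^+)\le\mathcal J(\nu_t)\le(1-t)\mathcal J(\mu^+)+t\mathcal J(\nu)
-t(1-t)\,\frac{1+\tau\Lambda}{2\tau}\,\E\|\theta_0-\theta_1\|^2 .
\]
Subtract $\mathcal J(\mu^+)$, divide by $t$, let $t\downarrow0$, and use
$\E\|\theta_0-\theta_1\|^2\ge W_2^2(\mu^+,\nu)$.\qed

\subsection{Proof of Proposition~\ref{prop:step}}
The objective in~\eqref{eq:alg} is the functional $\mathcal J$ of
Lemma~\ref{lem:three} with $V=nU_n(\cdot\,;\mu)-\log\pi_\theta$.
By~\eqref{eq:prox}, it equals $F+D(\mu,\cdot)+W_2^2(\mu,\cdot)/(2\tau)$ up to a
constant. Therefore
\begin{align*}
\frac{1+\tau\Lambda}{2\tau}\,W_2^2(\mu^+,\hq)
&\le D(\mu,\hq)+\frac{W_2^2(\mu,\hq)}{2\tau}\\
&\qquad-\Big[F(\mu^+)-F(\hq)+D(\mu,\mu^+)+\frac{W_2^2(\mu,\mu^+)}{2\tau}\Big].
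\end{align*}
The bracket is nonnegative, because $\hq$ minimizes $F$ and $D\ge0$.\qed

\section{Proof of main theorems}

\subsection{Proof of Proposition~\ref{prop:cons}}
Put $T=c_2n\rho^2/4$ and
\[
f(\theta)=T\Big(\frac{\|\theta-\ts\|^2}{\rho^2}-\frac14\Big),\qquad
Y=\int e^{f}\,\LR\,\dd\pi_\theta .
\]
Let $\widetilde q$ be $\widetilde Q$ conditioned on $\widetilde\Theta$, and let
$\xi=\mathcal F\big(\widetilde q,\bigotimes_ip(\cdot\,|\,X_i,\ts)\big)$, so that
$F(\hq)\le\xi$. Jensen's inequality gives
$\int g\,\dd q\le\KL(q\,\|\,\pi_\theta)+\log\int e^g\dd\pi_\theta$. Take
$g=f+\log\LR$ and $q=\hq$. The last sum in~\eqref{eq:free} is nonnegative, so
\begin{equation}\label{eq:dv}
T\Big(\frac{W_2^2(\hq,\ds)}{\rho^2}-\frac14\Big)\le F(\hq)+\log Y\le\xi+\log Y .
\end{equation}

\noindent\underline{Bound on $\xi$.}
We have $\KL(\widetilde q\,\|\,\pi_\theta)\le(c_3+c_4)n\varepsilon_n^2$ by
Assumption~\ref{as:prior}. The other two terms of~\eqref{eq:free} have
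expectations at most $c_4n\varepsilon_n^2$ and $\sigma_4n\varepsilon_n^2$, by
Assumptions~\ref{as:prior} and~\ref{as:kl}. Thus
$\E\xi\le(c_3+2c_4+\sigma_4)M^2\log n$. Taking $g=\log\LR$ and $q=\widetilde q$
above gives $e^{-\xi}\le\int\LR\,\dd\pi_\theta$, so $\E e^{-\xi}\le1$. As
$\max\{\xi,0\}\le\xi+e^{-\xi}$, Markov's inequality yields
$\PP(\xi>T/2)\le2(\E\xi+1)/T$.

\smallskip
\noindent\underline{Bound on $Y$.}
For $j\ge1$, let $\phi_j$ be the test of Assumption~\ref{as:test} for
$\varepsilon=j\rho/2$, and let $\phi=\sup_j\phi_j$. Then
$\E\phi\le\sum_je^{-Tj^2}\le1/T$. If $j\rho/2<\|\theta-\ts\|\le(j+1)\rho/2$,
then $f(\theta)\le Tj^2$ and $\E_\theta[1-\phi]\le e^{-Tj^2}$. If
$\|\theta-\ts\|\le\rho/2$, then $f(\theta)\le0$. Hence
\[
\E[(1-\phi)Y]\le\int e^{f(\theta)}\,\E_\theta[1-\phi]\,\pi_\theta(\dd\theta)\le1,
\]
and $\PP(Y>e^{T/4})\le\E\phi+e^{-T/4}\le5/T$.

\smallskip
Outside an event of probability $(2\E\xi+7)/T$, the right side
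of~\eqref{eq:dv} is therefore at most $3T/4$, which means
$W_2(\hq,\ds)\le\rho$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
We use two lemmas, both proved in Appendix~\ref{app:tech}. The first is
deterministic and concerns a single observation.

\begin{lemma}\label{lem:pert}
Let $\mu,\nu\in\PT$ lie within $W_2$-distance $w$ of $\ds$, and put
$m=\int\theta\,\dd(\mu-\nu)$. For all $\theta\in\Theta$ and all $x$ with
$H(x)<\infty$,
\begin{align}
\op{\nabla^2u(x,\theta;\mu)-\nabla^2u(x,\theta;\ds)}&\le H(x)^3(w+w^2),
\label{eq:p1}\\
2\KL\big(\Phi(\mu,x)\,\|\,\Phi(\nu,x)\big)
&\le m^TI(x)m+3H(x)^3(w+w^2)\,W_2^2(\mu,\nu).\label{eq:p2}
\end{align}
\end{lemma}

The second is a routine concentration bound, in which only the measure $\ds$
appears.

\begin{lemma}\label{lem:conc}
Under Assumptions~\ref{as:cvx} and~\ref{as:reg}, the three bounds
\begin{equation}\label{eq:event}
\frac1n\sum_{i}H(X_i)^3\le h,\qquad
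\frac1n\sum_{i}I(X_i)\preceq\Big(\gamma+\frac\eta2\Big)I_d,\qquad
\nabla^2U_n(\cdot\,;\ds)\succeq\Big(\lambda-\frac\eta2\Big)I_d\ \text{ on }\Theta
\end{equation}
hold outside an event of probability at most
\begin{equation}\label{eq:fail}
\frac{1+(1+4\eta^{-2})\E H(X)^6}{n}
+2\Big(9+\frac{72nRJ_\ast}{\eta}\Big)^d
\exp\Big\{-\frac{cn}{1+\sigma_1^2/\eta^2}\Big\},
\end{equation}
where $c>0$ is a universal constant.
\end{lemma}

\noindent\underline{Contraction.}
Suppose that~\eqref{eq:event} holds and that $W_2(\hq,\ds)\le R_0/2$. Put
$w=2R_0$. By the choice of $R_0$, we have $3h(w+w^2)\le\eta/2$.

Let $\mu\in\PT$ satisfy $W_2(\mu,\hq)\le3R_0/2$. Then $\mu$ and $\hq$ lie within
distance $w$ of $\ds$. Sum~\eqref{eq:p1} and~\eqref{eq:p2} over the data, with
$\nu=\hq$, and use~\eqref{eq:event} and $\|m\|\le W_2(\mu,\hq)$. This gives
\[
\nabla^2U_n(\cdot\,;\mu)\succeq(\lambda-\eta)I_d\ \text{ on }\Theta,\qquad
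2D(\mu,\hq)\le n(\gamma+\eta)\,W_2^2(\mu,\hq).
\]
Proposition~\ref{prop:step} applies with
$\Lambda=n(\lambda-\eta)-L_\pi>n(\gamma+\eta)$, and yields
\[
W_2^2(\mu^+,\hq)\le\frac{1+n\tau(\gamma+\eta)}{1+n\tau(\lambda-\eta)-\tau L_\pi}
\,W_2^2(\mu,\hq).
\]
The factor is less than one, so the ball of radius $3R_0/2$ around $\hq$ is
invariant. It contains $q^{(0)}$, and~\eqref{eq:rate} follows by induction.

\smallskip
\noindent\underline{Probability.}
Take $C_0=\max\{112,8/c\}$. There is nothing to prove unless $n>N\log n$. In
that case $R_0/2>2c_1\sqrt{\log n/n}$, so Proposition~\ref{prop:cons} applies
with $\rho=R_0/2$. Moreover,
\[
\frac{cn}{1+\sigma_1^2/\eta^2}\ge8d\,\log n\,\log\Big(e+\frac{RJ_\ast}\eta\Big)
\ge\log(2n)+d\log\Big(9+\frac{72nRJ_\ast}{\eta}\Big),
\]
so the last term of~\eqref{eq:fail} is at most $1/n$. The total failure
probability is at most
\[
\frac{32(c_3+2c_4+\sigma_4)M^2\log n+112}{c_2nR_0^2}
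+\frac{2+(1+4\eta^{-2})\E H(X)^6}{n}\le\frac{N\log n}{n}.
\]
This completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:YY}}\label{app:cor}
We only have to compare hypotheses and constants. Put
$\Delta=\lambda-2\gamma$, so that $\eta=\Delta/6$.

\smallskip
\noindent\underline{Convexity.}
The Hessian $\nabla^2u(x,\cdot\,;\mu)$ is $J(x)$-Lipschitz, and it is integrable
by Assumption~\ref{as:reg} and~\eqref{eq:p1}. So we may differentiate twice
under the expectation, and the hypothesis gives
$\E\nabla^2u(X,\cdot\,;\mu)\succeq\lambda I_d$ on $\Theta$. Let $\mu\to\ds$
through absolutely continuous measures. By~\eqref{eq:p1},
Assumption~\ref{as:cvx} follows.

\smallskip
\noindent\underline{Radius.}
Let $S_1(x)=\sum_z\|s_z(x)\|$, $m_1=1+\E S_1(X)^3$ and $m_2=1+\E\ell(X)^3$, so
that $h\le m_1+m_2$. The constants $A$ and $B$ of~\cite{YY} are sums of
nonnegative terms, and their first two terms give
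\begin{align*}
A&\ge(3K^2+2K)\,m_1+\tfrac1{16}(27K^3+24K^2+4K)\,m_2\ \ge16h,\\
B&\ge\tfrac18(21K^2+32K+12)\,m_1+\tfrac18(27K^3+42K^2+16K)\,m_2\ \ge20h .
\end{align*}
Here $K\ge2$, since $K=1$ would give $\gamma=0$. As
$\lambda(\kappa-2)/(\kappa+3)=\kappa\Delta/(\kappa+3)\le\Delta$,
\[
R_W\le\min\Big\{\frac{\Delta}{160h},\sqrt{\frac{\Delta}{512h}}\Big\}
\le\min\Big\{\frac{\Delta}{144h},\sqrt{\frac{\Delta}{288h}}\Big\}=R_0 .
\]

\noindent\underline{Contraction factor.}
Multiplying the numerator and denominator by $n\tau\gamma/(6\kappa+4)$ shows
that the factor in the corollary equals
\[
\frac{1+n\tau\alpha}{1+n\tau(\alpha+\Delta/2)-\tau L_\pi},\qquad
\alpha=\gamma+\frac{\kappa+1}{6\kappa+4}\,\Delta
\in\Big[\gamma+\frac\Delta6,\ \gamma+\frac\Delta4\Big].
\]
The denominator is positive, because $n\Delta/2>L_\pi$. Since
$\alpha\ge\gamma+\eta$ and $\alpha+\Delta/2\le\lambda-\eta$, this factor is at
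least the one in~\eqref{eq:rate}.

\smallskip
\noindent\underline{Sample size.}
We have $n(\lambda-\gamma-2\eta)\ge n\Delta/2>L_\pi$. Finally,
$\log^2n\le16e^{-2}\sqrt n\le\sqrt{5n}$, so $n>5N^2$ implies
$N\log n/n\le1/\log n$.\qed

\section{Technical results and proofs}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:pert}}
We suppress $x$, and write $W=W_2(\mu,\nu)$, $a^\ast=a(\ds)$ and
$p^\ast=\nabla\psi(a^\ast)=p(\cdot\,|\,x,\ts)$.

Let $(\theta_0,\theta_1)$ be an optimal coupling of $(\nu,\mu)$, and put
$\theta_t=(1-t)\theta_0+t\theta_1$. Then $\E\|\theta_t-\ts\|^2\le w^2$ and
$\|\nabla\log p(z\,|\,x,\theta_t)-s_z\|\le H\|\theta_t-\ts\|$. Integrating along
the segment and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:taylor}
\big|a_z(\mu)-a_z(\nu)-\langle s_z,m\rangle\big|\le HwW,\qquad
|\langle s_z,m\rangle|\le HW .
\end{equation}
Applied to the pairs $(\mu,\ds)$ and $(\nu,\ds)$, this shows that $a(\mu)$ and
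$a(\nu)$ lie within $H(w+w^2)$ of $a^\ast$ in the sup norm. So does every point
$b$ of the segment joining them.

For $g,g'\in\R^K$, the number $g^T\nabla^2\psi(\cdot)g'$ is the covariance of
$g$ and $g'$ under $\nabla\psi(\cdot)$. It is thus at most
$\|g\|_\infty\|g'\|_\infty$ in absolute value, which means that $\nabla\psi$ is
$1$-Lipschitz from $\ell^\infty$ to $\ell^1$. Hence, for every such $b$,
\begin{equation}\label{eq:tv}
\|\nabla\psi(b)-p^\ast\|_1\le H(w+w^2).
\end{equation}

The term $\log p(x\,|\,\theta)$ cancels in the difference
\[
u(x,\theta;\mu)-u(x,\theta;\ds)
=-\sum_z\big(\Phi(\mu)(z)-p^\ast_z\big)\log p(z\,|\,x,\theta).
\]
So~\eqref{eq:p1} follows from~\eqref{eq:tv} with $b=a(\mu)$, as $\ell\le H$ and
$H\ge1$.

For~\eqref{eq:p2}, put $g=a(\nu)-a(\mu)$. By Taylor's theorem, there is a point
$b$ of the segment such that
\[
2\KL\big(\Phi(\mu)\,\|\,\Phi(\nu)\big)
=2\big[\psi(a(\nu))-\psi(a(\mu))-\langle\nabla\psi(a(\mu)),g\rangle\big]
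=g^T\nabla^2\psi(b)g\le\sum_z\nabla\psi(b)_z\,g_z^2 .
\]
By~\eqref{eq:taylor}, $g_z^2\le\langle s_z,m\rangle^2+H^2(2w+w^2)W^2$.
By~\eqref{eq:taylor} and~\eqref{eq:tv},
\[
\sum_z\nabla\psi(b)_z\langle s_z,m\rangle^2
\le\sum_zp^\ast_z\langle s_z,m\rangle^2+H^3(w+w^2)W^2 .
\]
The sum on the right is $m^TI(x)m$, and~\eqref{eq:p2} follows.\qed

\subsection{Proof of Lemma~\ref{lem:conc}}
By Chebyshev's inequality, the first bound in~\eqref{eq:event} fails with
probability at most $\E H(X)^6/n$. The Frobenius norm of $I(x)$ is at most
$H(x)^2$. Chebyshev's inequality in that norm shows that the second bound fails
with probability at most $4\E H(X)^4/(n\eta^2)\le4\E H(X)^6/(n\eta^2)$.

For the third bound we use the following standard facts
\cite[Sections~2.8, 4.2 and~4.4]{Ver}. The set $\Theta$ contains a $\delta$-net
with at most $(1+2R/\delta)^d$ points. The unit sphere contains a $1/4$-net with
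at most $9^d$ points, and $\op{S}\le2\max_v|v^TSv|$ over this net for every
symmetric matrix $S$. The mean of $n$ i.i.d.\ sub-exponential variables with
parameter $\sigma$ deviates from its expectation by more than $t$ with
probability at most $2\exp\{-c'n\min(t/\sigma,t^2/\sigma^2)\}$, where $c'>0$ is
universal (Bernstein's inequality).

Take $\delta=\eta/(4nJ_\ast)$ and $t=\eta/8$. Apply Bernstein's inequality to
$v^T\nabla^2u(X_i,\theta;\ds)v$, and take a union bound over both nets. Since
$\min(y,y^2)\ge1/(1+y^{-2})$ for $y>0$, the exceptional probability is at most
the last term of~\eqref{eq:fail}, with $c=c'/64$. Outside this event,
Assumption~\ref{as:cvx} gives
$\nabla^2U_n(\theta;\ds)\succeq(\lambda-\eta/4)I_d$ at every point of the
$\delta$-net.

Finally, $\nabla^2U_n(\cdot\,;\ds)$ is Lipschitz with constant
$n^{-1}\sum_iJ(X_i)$. By Markov's inequality, this constant exceeds $nJ_\ast$
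with probability at most $1/n$. When it does not, passing from the net to all of
$\Theta$ costs at most $nJ_\ast\delta=\eta/4$.\qed

\end{document}
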